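\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=*}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GaM}{\mathbb{G}_a^{M}}
\newcommand{\GmM}{\mathbb{G}_m^{M}}
\newcommand{\GaS}{\mathbb{G}_a^{\#}}
\newcommand{\GmS}{\mathbb{G}_m^{\#}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\Ztr}{\Z_{\mathrm{tr}}}
\newcommand{\bcube}{{\overline{\square}}}
\newcommand{\Xb}{\overline{X}}
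\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}

\title[Tensor products of additive groups via rational points]
{Tensor products of additive groups\\ via rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hiranouchi and Sugiyama expressed the reciprocity sheaf of a tensor product
of additive and multiplicative groups as a sum of sheaves of absolute
K\"ahler differentials. We give a short proof of their theorem, over every
perfect field of characteristic different from two, which uses none of the
previously known cases. Three relations on diagonal lines determine the
group generated by rational points, and a moving argument on the projective
line shows that rational points generate everything.
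\end{abstract}

\maketitle

\section{Introduction}

Among homotopy invariant sheaves with transfers, the tensor powers of $\Gm$
are the Milnor $K$-sheaves. To admit the additive group as a factor, one
lifts $\Ga$ and $\Gm$ to cube-invariant modulus presheaves $\GaS$ and
$\GmS$, forms their tensor product, and returns to reciprocity sheaves by a
functor $h_{0,\Nis}$. In this way R\"ulling, Sugiyama and Yamazaki
\cite[Theorems~5.14 and~5.19]{RSY22} obtained
\begin{equation}\label{eq:RSY}
 h_{0,\Nis}(\GaS\otimes\GaS)\simeq\Ga\oplus\Omega^1,
 \qquad
 h_{0,\Nis}\bigl(\GaS\otimes(\GmS)^{\otimes m}\bigr)\simeq\Omega^m,
\end{equation}
the first in characteristic $\neq2$ and the second in characteristic
$\neq2,3,5$. The relation missing in characteristics $3$ and $5$ was proved
by Koizumi \cite{Koi22}.

Recently Hiranouchi and Sugiyama \cite[Theorem~1.1]{HS26} treated any number
of additive factors. This paper gives a simpler proof of their theorem. In
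the statement, $\GaM$ and $\GmM$ are the modulus presheaves of
$(\bP^1,2(\infty))$ pointed at $0$ and of $(\bP^1,(0)+(\infty))$ pointed at
$1$.

\begin{thm}[Theorem~\ref{thm:decomp}]\label{thm:main}
Over a perfect field $k$ of characteristic $\neq2$ one has, for all
$n,m\geq0$, canonical isomorphisms of Nisnevich reciprocity sheaves
\begin{align*}
 h_{0,\Nis}\bigl((\GaM)^{\otimes(n+1)}\otimes(\GmM)^{\otimes m}\bigr)
 &\simeq
 h_{0,\Nis}\bigl((\GaS)^{\otimes(n+1)}\otimes(\GmS)^{\otimes m}\bigr)\\
 &\simeq\bigoplus_{q=0}^n(\Omega^{m+q})^{\oplus\binom nq}.
\end{align*}
\end{thm}

The proof in \cite{HS26} rests on both isomorphisms \eqref{eq:RSY}, with an
extra argument in characteristics $3$ and $5$, on the presentation of tensor
products in \cite[Theorem~4.9]{RSY22}, and on the Bloch--Kato presentation
of $\Omega^q$. It builds an inverse on each summand by inclusion--exclusion
and checks that these inverses commute with traces.

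We need none of these steps. The value of the left-hand side on a field $F$
is, almost by definition, a group of zero-cycles on
$\bA^{n+1}_F\times\Gm^m$. The differential forms used in \cite{HS26} map it
to the right-hand side, and two observations show that this map is bijective.
\begin{enumerate}
\item Any two coordinates of a rational point satisfy one relation, found on
a diagonal line. The relations that involve the first coordinate produce
tensor powers of $\Omega^1_F$. The same relations, applied to the other
pairs, cut these down to exterior powers. This computes the subgroup
generated by rational points (Proposition~\ref{prop:rat}).
\item That subgroup is the whole group (Proposition~\ref{prop:gen}).
It contains the separable points by (1), and one rational function on
$\bP^1$ moves an inseparable point to separable ones. No trace of a
differential form has to be computed.
\end{enumerate}
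In particular \eqref{eq:RSY} is reproved along the way. From the theory of
reciprocity sheaves we quote only the general facts listed in
Section~\ref{sec:facts}.

Several ingredients come from earlier work. The three relations are known
(\cite{RSY22}, \cite{Koi22}, \cite[Lemma~2.7]{HS26}), the second being the
Cathelineau relation. The method of deriving them from explicit functions on
$\bP^1$ is that of \cite{IR17,Hir14,RSY22,HS26}. Our functions are variants
of theirs, chosen so that the symmetry $t\mapsto-t$ handles all three cases.
That pairwise first-order conditions force alternation is the principle
behind combinatorial differential forms \cite{Koc81,BM01}. Moving zero-cycles
to separable points, without modulus, appears in \cite{GLL13}.

Appendix~\ref{app} proves the two elementary presentations in degree one
which replace the lemma of Bloch and Kato.

\subsection*{Notation}
The base field $k$ is perfect, of characteristic $p\neq2$ (possibly $0$).
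A \emph{function field} is a finitely generated extension of $k$. The value
of a presheaf on it is the colimit over its smooth models. All differentials
are taken over $\Z$. We put $[n]=\{1,\dots,n\}$, and wedge products are taken
in increasing order of the indices.

\section{Preliminaries}

\subsection{Modulus presheaves and reciprocity sheaves}\label{sec:facts}
Our conventions are those of \cite{KSY22,RSY22}. A proper modulus pair
$M=(\Xb,D)$ consists of a proper $k$-scheme and an effective Cartier divisor
with smooth complement $X$. It represents a modulus presheaf with transfers
$\Ztr(M)$. The tensor product of modulus presheaves is right exact and
extends
\[
 (\Xb,D)\otimes(\Xb',D')=(\Xb\times\Xb',\,D\times\Xb'+\Xb\times D').
\]
A modulus presheaf $\cF$ has a maximal cube-invariant quotient
$h_0^\bcube(\cF)$. The associated presheaf with transfers is
$h_0(\cF)=\omega_!h_0^\bcube(\cF)$, and $h_{0,\Nis}(\cF)$ is its Nisnevich
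sheafification. We use the following facts.

\begin{enumerate}[label=\textup{(\Alph*)}]
\item\label{A} The functor $h_0$ is right exact, and
$h_0^\bcube(\cF\otimes\cF')\simeq h_0^\bcube(h_0^\bcube(\cF)\otimes\cF')$
canonically \cite[Propositions~1.3.1, 2.1.5 and~2.1.9]{KSY22}.

\item\label{B} For smooth $U$, the group $h_0(\Ztr(M))(U)$ is the quotient of
$\mathbf{Cor}(U,X)$ by the cycles $i_0^*\Gamma-i_\infty^*\Gamma$. Here
$\Gamma$ runs over the prime correspondences from
$U\times(\bP^1\smallsetminus\{1\})$ to $X$ which are \emph{admissible}: on
the normalization of the closure of $\Gamma$ in $U\times\bP^1\times\Xb$, the
pullback of $(1)$ is at least the pullback of $D$. This is
\cite[Lemma~2.2.2]{KSY22} after the coordinate change $z\mapsto z/(z-1)$.

\item\label{C} The sheaf $h_{0,\Nis}(\cF)$ is a reciprocity sheaf
(\cite[Corollary~2.3.5]{KSY22}, \cite[Theorem~0.1]{Sai20}). A morphism of
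reciprocity sheaves which is bijective on all function fields is an
isomorphism \cite[Lemma~4.16]{RSY22}.

\item\label{D} Each $\Omega^q$ is a reciprocity sheaf
(\cite[Appendix~A]{KSY16}, \cite[Corollary~3.2.5]{KSY22}). The transpose of a
finite surjective morphism $f$ of connected smooth schemes acts by the trace
$f_*$, and $f_*(\eta\wedge f^*\beta)=f_*\eta\wedge\beta$ (see also
\cite[\S16]{Kun86}).
\end{enumerate}

\subsection{The additive and multiplicative objects}
Let $\mathcal G_a=(\bP^1,2(\infty))$ and
$\mathcal G_m=(\bP^1,(0)+(\infty))$, with base points $0$ and $1$. For
$*\in\{a,m\}$, the object $\mathbb G_*^M$ is the cokernel of the base point
$\Z\to\Ztr(\mathcal G_*)$, and $\mathbb G_*^\#$ is the kernel of the
structure map $h_0^\bcube(\Ztr(\mathcal G_*))\to\Z$. The base point splits
the structure map, so $h_0^\bcube(\mathbb G_*^M)\simeq\mathbb G_*^\#$.

Fix $n,m\geq0$ from now on. By \ref{A},
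\begin{equation}\label{eq:first}
 \cA:=h_{0,\Nis}\bigl((\GaM)^{\otimes(n+1)}\otimes(\GmM)^{\otimes m}\bigr)
 \simeq
 h_{0,\Nis}\bigl((\GaS)^{\otimes(n+1)}\otimes(\GmS)^{\otimes m}\bigr).
\end{equation}

\subsection{Presentation by zero-cycles}
Put $(\Xb,D)=\mathcal G_a^{\otimes(n+1)}\otimes\mathcal G_m^{\otimes m}$.
Its interior $X=\bA^{n+1}\times\Gm^m$ has \emph{additive} coordinates
$t_0,\dots,t_n$ and \emph{multiplicative} coordinates $u_1,\dots,u_m$. We
call the subschemes $t_i=0$ and $u_j=1$ the \emph{faces} of $X$.

\begin{lem}\label{lem:pres}
For a function field $F$, the group $\cA(F)$ is the group of zero-cycles on
$X_F$, modulo the cycles supported on faces and the relations
\begin{equation}\label{eq:WR}
 \gamma_*\dv(f)=0.\tag{WR}
\end{equation}
Here $C$ is an integral regular projective curve over $F$,
$\gamma\colon C\to\Xb_F$ is an $F$-morphism whose image meets $X_F$, and
$f\in F(C)^\times$ satisfies $f\equiv1\bmod\gamma^*D$.
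\end{lem}

\begin{proof}
Sheafification does not change values on fields. Since $\otimes$ and $h_0$
are right exact, $\cA(F)$ is the quotient of $h_0(\Ztr(\Xb,D))(F)$ by the
cycles on faces. Now pass to the generic point in \ref{B}. The normalized
closure of $\Gamma$ becomes a curve $C$ with maps $f\colon C\to\bP^1_F$ and
$\gamma\colon C\to\Xb_F$. Admissibility reads $f^*(1)\geq\gamma^*D$, and
$i_0^*\Gamma-i_\infty^*\Gamma=\gamma_*\dv(f)$. Conversely, a triple
$(C,\gamma,f)$ with $f$ nonconstant gives the correspondence $(f,\gamma)_*C$.
It is admissible because an inequality of divisors on a regular curve can be
tested on a finite cover.
\end{proof}

We write $[a_0,\dots,a_n;b_1,\dots,b_m]\in\cA(F)$ for the class of the
$F$-rational point with these coordinates, and call it a \emph{symbol}. Let
\[
 \cR(F)\subset\cA(F)
\]
be the subgroup generated by symbols. For a finite extension $E/F$, the
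transfer $\Tr_{E/F}\colon\cA(E)\to\cA(F)$ is the pushforward of cycles along
$X_E\to X_F$.

\subsection{Relations among symbols}
Let $F$ be a function field. We display only those entries of a symbol that
vary. The others are fixed, arbitrary elements of $F$ or $F^\times$.

\begin{lem}\label{lem:lin}
\leavevmode
\begin{enumerate}
\item Consider a line in $X_F$ on which only one additive coordinate $t$
varies. The cycle of zeros of $P=t^d-ct^{d-1}+\cdots\in F[t]$ on this line
has class $[c]$.
\item Symbols are additive in each $a_i$ and multiplicative in each $b_j$.
\item The rule
$\lambda[a_0,a_1,\dots,a_n;\vb]=[\lambda a_0,a_1,\dots,a_n;\vb]$ makes
$\cR(F)$ an $F$-vector space.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply \eqref{eq:WR} to $P/(t^{d-1}(t-c))\equiv1\bmod2(\infty)$ and
use $[0]=0$. The case $P=(t-x)(t-y)$ gives additivity. In a multiplicative
coordinate, use
\[
 \frac{(t-x)(t-y)}{(t-1)(t-xy)}\equiv1\bmod(0)+(\infty).
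\]
For $\lambda\neq0$, the automorphism $t_0\mapsto\lambda t_0$ of $\Xb_F$
preserves $D$ and the faces, so it acts on $\cA(F)$. Hence the rule in (3) is
well defined, and the vector space axioms follow from (2).
\end{proof}

\begin{lem}\label{lem:rel}
The following hold in $\cR(F)$.
\begin{enumerate}
\item In any two additive entries, $[x,y]+[y,x]=[xy,1]+[1,xy]$ for
$x,y\in F$.
\item In any additive entry and any multiplicative entry, the map
$x\mapsto[x;x]$, extended by $0\mapsto0$, is additive on $F$.
\item In any two multiplicative entries, $[x,x]=0$ for $x\in F^\times$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma\colon\bP^1_F\to\Xb_F$ be the diagonal line on which both chosen
entries equal $t$, and let $\delta(x)$ be the class of $\gamma(x)$. In the
three cases, $\gamma^*D$ is
\[
 4(\infty),\qquad(0)+3(\infty),\qquad2(0)+2(\infty).
\]
By Lemma~\ref{lem:lin}(3) we may divide by $2$ in $\cR(F)$. In particular a
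symbol with a multiplicative entry $-1$ vanishes. Thus
$\delta(-x)=\delta(x)$ in cases (1) and (3), and $\delta(-x)=-\delta(x)$ in
case (2).

In cases (1) and (3), take
\[
 f=\frac{(t^2-x_1^2)(t^2-x_2^2)}{(t^2-y_1^2)(t^2-y_2^2)}.
\]
We have $f\equiv1\bmod\gamma^*D$ if $x_1^2+x_2^2=y_1^2+y_2^2$ in case (1),
and if $x_1x_2=y_1y_2\neq0$ in case (3). Then \eqref{eq:WR}, divided by $2$,
reads
\[
 \delta(x_1)+\delta(x_2)=\delta(y_1)+\delta(y_2).
\]
In case (1), choose $(x_1,x_2,y_1,y_2)=(x+y,\,xy-1,\,x-y,\,xy+1)$. Expanding
by biadditivity gives twice the assertion. In case (3), choose $(x,x,x^2,1)$.
This gives $2\delta(x)=4\delta(x)$, so $\delta(x)=0$.

In case (2), let $x,y,z\in F^\times$ satisfy $x+y+z=0$, and put
\[
 g=\frac{(t-x)(t-y)(t-z)}{(t+x)(t+y)(t+z)}.
\]
The numerator and the denominator differ by a constant, and $g(0)=-1$. Hence
$g^2\equiv1\bmod(0)+3(\infty)$, and \eqref{eq:WR} gives
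$4(\delta(x)+\delta(y)+\delta(z))=0$. Since $\delta$ is odd, it is additive.
\end{proof}

\section{Main Result}

\subsection{The differential morphism}
For $S\subset[n]$, consider the form
\[
 \eta_S=t_0\prod_{i\in[n]\smallsetminus S}t_i\;
 \bigwedge_{i\in S}\dd t_i\wedge\bigwedge_{j=1}^m\dlog u_j
 \in\Omega^{|S|+m}(X).
\]
The next lemma is a pole estimate of the kind used in
\cite[Appendix~A]{KSY16} and \cite[Lemma~3.1]{HS26}. Writing $\eta_S$
logarithmically treats all $S$ at once.

\begin{lem}\label{lem:theta}
The morphism $\Ztr(X)\to\Omega^{|S|+m}$ defined by $\eta_S$ factors through a
morphism $\theta_S\colon\cA\to\Omega^{|S|+m}$.
\end{lem}

\begin{proof}
Put $q=|S|+m$. Sections of the sheaf $\Omega^q$ are determined at generic
points, and $\eta_S$ restricts to zero on every face. So it suffices to show
that $\eta_S$ kills the cycles \eqref{eq:WR}, where we may take $f$
nonconstant. Put $\eta=\gamma^*\eta_S$, which is regular outside $f^{-1}(1)$.
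As $k$ is perfect, $f\colon C\to\bP^1_F$ spreads out to a finite surjective
morphism of smooth $k$-schemes, so \ref{D} applies. The cycle
$\gamma_*\dv(f)$ is sent to $(i_0^*-i_\infty^*)f_*\eta$.

We claim that $\eta\wedge\dd f$ is regular at each $c\in f^{-1}(1)$. Put
$a_i=\gamma^*t_i$ and $b_j=\gamma^*u_j$. If some $a_i$ is zero, then
$\eta=0$. Otherwise
\[
 \eta\wedge\dd f=(f-1)a_0\cdots a_n\cdot
 \bigwedge_{i\in S}\dlog a_i\wedge\bigwedge_{j=1}^m\dlog b_j\wedge\dlog(f-1).
\]
Let $\mu$ be the sum of the pole orders of the $a_i$ at $c$. The modulus
condition gives $v_c(f-1)\geq\max(2\mu,1)>\mu$, so $(f-1)a_0\cdots a_n$
vanishes at $c$. Each $\dlog$ is a regular form plus a multiple of
$\dlog\pi$, for a local parameter $\pi$. Their wedge product therefore has at
most a simple pole, and the claim follows.

Let $z$ be the coordinate of $\bP^1_F$, and write
$f_*\eta=\alpha+\beta\wedge\dd z$ with $\alpha\in F(z)\otimes_F\Omega^q_F$.
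Thus $\alpha$ is the component of $f_*\eta$ in the direct summand
$\mathcal O\otimes_F\Omega_F^q$ of $\Omega^q_{\bP^1_F}$, and it is regular
outside $z=1$. It is also regular at $z=1$, because
$\alpha\wedge\dd z=f_*(\eta\wedge\dd f)$ is. Hence $\alpha$ is constant, and
$(i_0^*-i_\infty^*)f_*\eta=\alpha(0)-\alpha(\infty)=0$.
\end{proof}

We obtain a morphism of reciprocity sheaves
\[
 \Theta=(\theta_S)_S\colon\cA\to\cD:=\bigoplus_{S\subset[n]}\Omega^{|S|+m}.
\]
On symbols it is given by
\begin{equation}\label{eq:theta}
 \theta_S[a_0,\dots,a_n;b_1,\dots,b_m]
 =a_0\prod_{i\in[n]\smallsetminus S}a_i\;
 \bigwedge_{i\in S}\dd a_i\wedge\bigwedge_{j=1}^m\dlog b_j.
\end{equation}
In particular its restriction to $\cR(F)$ is $F$-linear.

\subsection{The subgroup of rational points}

\begin{prop}\label{prop:rat}
For every function field $F$, the map $\Theta\colon\cR(F)\to\cD(F)$ is an
isomorphism.
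\end{prop}

\begin{proof}
Let $V=Fe\oplus\Omega^1_F$, where $e$ is a basis vector, and put
$J(x)=xe+\dd x$. By Lemma~\ref{lem:app}, the $F$-linear maps
\begin{equation}\label{eq:maps}
 F\otimes_\Z F\to V,\quad a\otimes x\mapsto aJ(x),
 \qquad
 F\otimes_\Z F^\times\to\Omega^1_F,\quad a\otimes x\mapsto a\dlog x
\end{equation}
are surjective, with kernels spanned over $F$ by the elements
\begin{equation}\label{eq:kers}
 1\otimes xy+xy\otimes1-x\otimes y-y\otimes x
 \qquad\text{and}\qquad
 \epsilon(x+y)-\epsilon(x)-\epsilon(y),
\end{equation}
respectively. Here $x,y\in F$, $\epsilon(x)=x\otimes x$ for $x\neq0$, and
$\epsilon(0)=0$.

By Lemma~\ref{lem:lin}, the symbol is an $F$-linear surjection
\[
 (F\otimes_\Z F)^{\otimes_Fn}\otimes_F(F\otimes_\Z F^\times)^{\otimes_Fm}
 =F^{\otimes_\Z(n+1)}\otimes_\Z(F^\times)^{\otimes_\Z m}\to\cR(F).
\]
Apply Lemma~\ref{lem:rel}(1) and (2) to the pairs of entries that contain
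$a_0$. They say that this surjection kills \eqref{eq:kers} in each of the
$n+m$ factors on the left. It therefore induces an $F$-linear surjection
\[
 \sigma\colon W:=V^{\otimes_Fn}\otimes_F(\Omega^1_F)^{\otimes_Fm}\to\cR(F)
\]
which sends
$J(a_1)\otimes\dots\otimes J(a_n)\otimes\dlog b_1\otimes\dots\otimes\dlog b_m$
to $[1,a_1,\dots,a_n;\vb]$.

Expanding $V=Fe\oplus\Omega^1_F$ gives
$W=\bigoplus_{S\subset[n]}(\Omega^1_F)^{\otimes(|S|+m)}$. Let
$w\colon W\to\cD(F)$ be the surjection given by the wedge product on each
summand. By \eqref{eq:theta} we have $\Theta\sigma=w$. It remains to show
that $\sigma$ kills $\Ker(w)$.

The forms $\dd x$ span $\Omega^1_F$ and are closed under addition. By
polarization, $\Ker(w)$ is therefore spanned by pure tensors in which two
factors equal the same $\dd x$, with $x\neq0,1$. By linearity we may take the
remaining factors to be of the form $J(a)$ or $\dlog b$. According to the
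types of the two factors, we use the identities
\begin{align*}
 2\,\dd x\otimes\dd x
 &=2J(x)\otimes J(x)-J(x^2)\otimes J(1)-J(1)\otimes J(x^2)
 &&\text{in }V\otimes V,\\
 \frac{\dd x\otimes\dd x}{x(1-x)}
 &=J(x)\otimes\dlog x+J(1-x)\otimes\dlog(1-x)
 &&\text{in }V\otimes\Omega^1_F,\\
 \frac{\dd x\otimes\dd x}{x^2}
 &=\dlog x\otimes\dlog x
 &&\text{in }\Omega^1_F\otimes\Omega^1_F.
\end{align*}
Under $\sigma$ the right-hand sides become
\[
 2[x,x]-[x^2,1]-[1,x^2],\qquad[x;x]+[1-x;1-x],\qquad[x,x].
\]
These vanish by parts (1), (2) and (3) of Lemma~\ref{lem:rel}, the second
being equal to $[1;1]=0$.
\end{proof}

\subsection{Generation by rational points}

\begin{prop}\label{prop:gen}
For every function field $F$, we have $\cR(F)=\cA(F)$.
\end{prop}

\begin{proof}
A closed point of $X_F$ is the pushforward of a rational point over its
residue field. So it suffices to prove
\begin{equation}\label{eq:tr}
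 \Tr_{E/F}\cR(E)\subset\cR(F)
\end{equation}
for all finite extensions of function fields. By transitivity, we may assume
that $E/F$ is separable, or purely inseparable of degree $p$.

\smallskip\noindent
\textbf{(The separable case)}
Here $\cD(E)=E\otimes_F\cD(F)$. By Proposition~\ref{prop:rat} for $F$ and for
$E$, the space $\cR(E)$ is spanned over $E$ by the symbols $[1,\va;\vb]$ with
$\va\in F^n$ and $\vb\in(F^\times)^m$. As a group, it is thus generated by
the $[c,\va;\vb]$ with $c\in E$ and such $\va,\vb$. The pushforward of such a
point is a multiple of a closed point of a line on which only $t_0$ varies.
It lies in $\cR(F)$ by Lemma~\ref{lem:lin}(1).

\smallskip\noindent
\textbf{(The inseparable case)}
Here $F$ is imperfect, hence infinite. Write $E=F[t]/(P)$, and let
$\xi\in\bP^1_F$ be the closed point $P=0$. Given a point $y\in X(E)$, lift
its coordinates to polynomials $a_i,b_j\in F[t]$. They define a morphism
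$\gamma\colon\bP^1_F\to\Xb_F$ such that $\gamma_*(\xi)$ has class
$\Tr_{E/F}[y]$. The polynomial $g=b_1\cdots b_m$ is prime to $P$, and
\[
 \gamma^*D=\dv_0(g)+N(\infty)
\]
for some $N\geq0$, where $\dv_0$ denotes the divisor of zeros. Choose
$s\in F$ with $g(s)\neq0$. Then choose $r\geq0$ such that
\[
 \varphi=(t-s)^rP/g
\]
has at $\infty$ a pole of order greater than $N$ and prime to $p$. The polar
divisor of $\varphi$ is then at least $\gamma^*D$. Moreover
$\dd\varphi/\dd t\neq0$, so $\varphi\colon\bP^1_F\to\bP^1_F$ is generically
\'etale. Choose $c\in F^\times$ such that the fibre $\varphi^*(c)$ is \'etale
over $F$. The function $f=1-c/\varphi$ satisfies
\[
 f\equiv1\bmod\gamma^*D,\qquad\dv(f)=\varphi^*(c)-r(s)-(\xi).
\]
By \eqref{eq:WR}, we get $\Tr_{E/F}[y]=\gamma_*(\varphi^*(c)-r(s))$. All
points of $\varphi^*(c)-r(s)$ are separable over $F$, so this class lies in
$\cR(F)$ by the separable case. This proves \eqref{eq:tr}.
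\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{thm:decomp}
For all $n,m\geq0$, the morphism
\[
 \Theta\colon\cA\to\bigoplus_{S\subset[n]}\Omega^{|S|+m}
 =\bigoplus_{q=0}^n(\Omega^{m+q})^{\oplus\binom nq}
\]
is an isomorphism of Nisnevich reciprocity sheaves. For a finite extension
$E/F$ of function fields, its $S$-component sends
$\Tr_{E/F}[a_0,\dots,a_n;b_1,\dots,b_m]$ to the trace of the form
\eqref{eq:theta}.
\end{thm}

\begin{proof}
By Propositions~\ref{prop:rat} and~\ref{prop:gen}, the morphism $\Theta$ is
bijective on every function field. It is an isomorphism by \ref{C}. The last
assertion holds because $\Theta$ is a morphism of presheaves with transfers.
\end{proof}

Together with \eqref{eq:first}, this proves Theorem~\ref{thm:main}. The
isomorphism is the one in \cite[Theorem~3.6]{HS26}, since both are defined by
the forms $\eta_S$.

\appendix
\section{Presentations of differentials in degree one}\label{app}

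The groups $F\otimes_\Z F$ and $F\otimes_\Z F^\times$ are $F$-vector spaces
through the left factor. The following lemma is standard. Its second half is
the case of degree one of \cite[Lemma~4.2]{BK86}.

\begin{lem}\label{lem:app}
For any field $F$, the two maps \eqref{eq:maps} are surjective, and their
kernels are spanned over $F$ by the respective elements \eqref{eq:kers}.
\end{lem}

\begin{proof}
The elements \eqref{eq:kers} map to zero, by the Leibniz rule and by the
additivity of $\dd$. Let $Q$ and $Q'$ be the quotients of $F\otimes_\Z F$ and
$F\otimes_\Z F^\times$ by their spans. The relations defining $Q$ say that
the additive map $\partial(x)=1\otimes x-x\otimes1$ is a derivation
$F\to Q$. Hence $e\mapsto1\otimes1$ and $\dd x\mapsto\partial(x)$ define a
linear map $V\to Q$. It sends $J(x)$ to $1\otimes x$, so it is inverse to
$Q\to V$.

Similarly, $\epsilon(xy)=x\epsilon(y)+y\epsilon(x)$ holds in
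$F\otimes_\Z F^\times$, and $\epsilon$ becomes additive in $Q'$. Hence
$\epsilon\colon F\to Q'$ is a derivation. The linear map
$\dd x\mapsto\epsilon(x)$ sends $\dlog x$ to $1\otimes x$, so it is inverse
to $Q'\to\Omega^1_F$.
\end{proof}

\end{document}
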